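\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Q}{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Simplicial polytopes with polynomially large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many colors the vertices of a simplicial polytope may need if no facet is to be monochromatic, and we give two constructions. For every fixed $d\geq5$, the first yields simplicial $d$-polytopes on $n$ vertices in which every set of $Cn^{1-\theta}\log^4n$ vertices contains a facet, where $\theta=\frac{\lfloor(d+1)/3\rfloor-1}{d-1}$. Their chromatic number is thus at least $n^{\theta-o(1)}$. The exponent $\theta$ tends to $1/3$ as $d$ grows, while the exponent in the upper bound of Briggs, Dobbins and Lee tends to $1/2$. The earlier lower bound, due to Dobbins and Lee, is of inverse Ackermann type. The second construction is explicit and uniform in the dimension: it gives chromatic number at least $\frac13(n/d)^{1/4}$ for all $n>d\geq17$. It follows that for $d=d(n)\geq 5$ the maximum transversal ratio of simplicial $d$-polytopes tends to $1$ if and only if $d=o(n)$.
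\end{abstract}

\section{Introduction}\label{section_intro}

Let $\PP$ be a simplicial polytope on $n$ vertices. A set of vertices is \textit{independent} if it contains the vertex set of no facet, and it is a \textit{transversal} if it meets every facet. We write $\alpha(\PP)$ for the largest size of an independent set and $\tau(\PP)$ for the smallest size of a transversal. The \textit{(weak) chromatic number} $\chi(\PP)$ is the least number of independent sets that cover the vertices, and $\tau(\PP)/n$ is the \textit{transversal ratio}. These parameters satisfy
\[
\tau(\PP)=n-\alpha(\PP)\qquad\text{and}\qquad\chi(\PP)\geq n/\alpha(\PP).
\]
This paper concerns the following problem. It was posed for simplicial spheres by Briggs, Dobbins and Lee \cite[Questions 1 and 2]{BDL}, who attribute the part on transversals to Holmsen. The rate of growth for polytopes is asked for in \cite{DL}.

\begin{Q}\label{question_main}
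How large can $\tau(\PP)$ and $\chi(\PP)$ be for a simplicial $d$-polytope $\PP$ on $n$ vertices?
\end{Q}

The problem goes back to the work of Holmsen, Pach and Tverberg \cite{HPT} on point sets surrounding the origin. They used cyclic polytopes of even dimension, whose transversal ratio tends to $1/2$. For odd $d\geq5$, Novik and Zheng \cite{NZ} found polytopes with ratio tending to $2/5$. In the other direction, it is proved in \cite[Theorem 1.3]{BDL} that, for fixed $d\geq4$,
\begin{equation}\label{eqn_upper}
\chi(\PP)=O\big(n^{\frac{\lfloor d/2\rfloor-1}{d-1}}\big).
\end{equation}
Lee and Nevo \cite{LN} showed that the chromatic number of simplicial spheres of any dimension at least $3$ is unbounded. Dobbins and Lee \cite{DL} then proved that for $d\geq5$ the transversal ratio of simplicial $d$-polytopes can be arbitrarily close to $1$. Their proof uses the density Hales--Jewett theorem, so the resulting lower bound on $\chi$ is of inverse Ackermann type, very far from \eqref{eqn_upper}.

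\medskip

Our main result is a lower bound of the same shape as \eqref{eqn_upper}, with $\lfloor (d+1)/3\rfloor$ in place of $\lfloor d/2\rfloor$.

\begin{thm}\label{thm_main}
Fix $d\geq5$ and let $\theta=\frac{\lfloor(d+1)/3\rfloor-1}{d-1}$. For every $n>d$ there is a simplicial $d$-polytope $\PP$ on $n$ vertices with $\alpha(\PP)=O(n^{1-\theta}\log^4n)$. In particular,
\[
\tau(\PP)=n-O(n^{1-\theta}\log^4n)\qquad\text{and}\qquad\chi(\PP)=\Omega(n^{\theta}/\log^4n).
\]
\end{thm}

The exponent $\theta$ is always at least half of the exponent in \eqref{eqn_upper}, and it tends to $1/3$ as $d\to\infty$. So the maximum chromatic number grows polynomially, and its exponent is determined up to a factor of at most $2$, which tends to $3/2$ in high dimensions. We do not close the remaining gap; see Section \ref{section_final}.

Heise, Panagiotou, Pikhurko and Taraz \cite{HPPT} studied the same problem for hypergraphs that embed linearly in $\RR^d$. For $(d+1)$-uniform hypergraphs with $d\geq4$, unboundedness was shown in \cite{DL}. Deleting one facet lowers the chromatic number by at most one, so Schlegel diagrams of the polytopes in Theorem \ref{thm_main} give the following.

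\begin{cor}
For fixed $d\geq4$ there are $(d+1)$-uniform hypergraphs on $n$ vertices that embed linearly in $\RR^d$ and have chromatic number
$\Omega\big(n^{(\lfloor(d+2)/3\rfloor-1)/d}/\log^4n\big)$.
\end{cor}

The polytopes of Theorem \ref{thm_main} are random, and the implied constants depend on $d$. Our second construction has a smaller exponent, but it comes from an explicit hypergraph and allows the dimension to grow with $n$.

\begin{thm}\label{thm_uniform}
For all $n>d\geq17$ there is a simplicial $d$-polytope $\PP$ on $n$ vertices with $\alpha(\PP)\leq3d^{1/4}n^{3/4}$, and hence with $\chi(\PP)\geq\frac13(n/d)^{1/4}$.
\end{thm}

Any $d-1$ vertices of a $d$-polytope are independent. The two theorems therefore show exactly when a transversal can be forced to contain almost all vertices.

\begin{cor}
Let $5\leq d(n)<n$. The maximum transversal ratio of a simplicial $d(n)$-polytope on $n$ vertices tends to $1$ if and only if $d(n)=o(n)$.
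\end{cor}

Both constructions build on an idea of Dobbins and Lee \cite{DL}, who lift a planar point set by the Veronese map and obtain facets from conics close to double lines. For Theorem \ref{thm_main} we lift a random planar set to a different surface. Its facets come from thin ovals around graphs of polynomials of degree about $d/3$, and no exact incidences are needed. To handle all large subsets at once, we follow the scheme of Balogh and Solymosi \cite{BS}, who applied hypergraph containers \cite{BMS,ST} to a random subset of a grid. An additional difficulty is that an oval gives a facet only when it contains no other point. For this reason we prove a container lemma that also keeps the ovals from overlapping too much.

\medskip

The paper has the following structure. Section \ref{section_preliminaries} defines ovals and relates them to facets. Section \ref{section_main} deduces Theorem \ref{thm_main} from a container theorem for the grid, which is proved in Section \ref{section_containers}. Section \ref{section_uniform} contains the proof of Theorem \ref{thm_uniform} and can be read on its own. Section \ref{section_final} lists open problems.

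\section{Preliminaries}\label{section_preliminaries}

We write $[d]=\{1,\dots,d\}$, and logarithms are natural. Until the end of Section \ref{section_containers} the dimension $d\geq5$ is fixed, and we put
\[
h=\Big\lfloor\frac{d+1}{3}\Big\rfloor,\qquad\theta=\frac{h-1}{d-1},\qquad\gamma=1-\theta=\frac{d-h}{d-1},\qquad\beta=2-3\theta.
\]
Since $h\geq2$ and $d\geq3h-1$, we have $0<\theta<1/3$, and so $1<\beta<2\gamma$. Let $I$ be $\emptyset$, $\{d\}$ or $\{1,d\}$ according as $d$ equals $3h-1$, $3h$ or $3h+1$. Thus $[d]\setminus I$ has $3h-1$ elements.

We call a polynomial \textit{monic} if it has the form
\[
y^2+U(x)y+V(x),\qquad\deg U\leq h-1,\quad\deg V\leq2h-2.
\]
It has $3h-1$ free coefficients, so prescribing $3h-1$ zeros gives a square linear system.

\begin{Def}
An \textit{oval} is a tuple $e=(p_1,\dots,p_d)$ of points in $\RR^2$ with strictly increasing $x$-coordinates such that exactly one monic polynomial $f_e$ vanishes at all $p_i$ with $i\notin I$, and $f_e(p_i)<0$ for $i\in I$. An oval whose points lie in a set $Y$ is \textit{empty in $Y$} if $f_e>0$ at all other points of $Y$.
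\end{Def}

A map $(x,y)\mapsto(ax+b,\,cy+g(x))$ with $a,c>0$ and $\deg g\leq h-1$ transforms monic polynomials into positive multiples of monic polynomials. Hence it carries ovals to ovals and respects the regions $\{f_e\leq0\}$.

\begin{lemma}\label{lemma_lift}
Let $Y\subseteq\RR^2$ be finite with $|Y|>d$. There is a simplicial $d$-polytope with vertices labeled by $Y$ in which every oval that is empty in $Y$ forms a facet.
\end{lemma}

\begin{proof}
Map $(x,y)\in Y$ to
\[
(x,x^2,\dots,x^{2h-2},\ y,xy,\dots,x^{h-1}y,\ y^2)\in\RR^{3h-1},
\]
and append the coordinate $\Lambda^x$ if $d\in I$ and the coordinate $\Lambda^{-x}$ if $1\in I$, where $\Lambda$ is large. This gives points in $\RR^d$. The function $(x-x_0)^2+(y-y_0)^2$ is affine in the new coordinates, so each of the points is a vertex of their convex hull.

Let $e=(p_1,\dots,p_d)$ be empty in $Y$, with $p_i=(x_i,y_i)$. Put $u_d=\Lambda^{x-x_d}$ and $u_1=\Lambda^{x_1-x}$. We look for a function
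\[
f_e+U(x)y+V(x)+\sum_{i\in I}c_iu_i,\qquad\deg U\leq h-1,\quad\deg V\leq2h-2,
\]
that vanishes on $e$. This is a $d\times d$ linear system. We have $u_i(p_i)=1$, and $u_i(p_j)\to0$ for $j\neq i$ as $\Lambda\to\infty$. So the system converges to a nonsingular one whose solution is $U=V=0$ and $c_i=-f_e(p_i)>0$. For large $\Lambda$ the system is nonsingular, so the image of $e$ is affinely independent. As $u_i>0$, the resulting function is positive at the other points of $Y$. It is affine in the new coordinates, so $e$ spans a facet that is a simplex.

One value of $\Lambda$ serves for all $e$. A small generic perturbation keeps all the vertices and all these facets, and makes the polytope simplicial.
\end{proof}

The next lemma gives a pattern of points that always forms an oval with a bounded region.

\begin{lemma}\label{lemma_pattern}
For every $\sigma>0$ there are $\varepsilon\in(0,1)$, $M\geq2$ and functions $\zeta_1,\dots,\zeta_d:[0,1]\to[0,1]$ with the following property. If $x_1,\dots,x_d\in[0,1]$ satisfy $x_{i+1}-x_i\geq\sigma$, and $|y_i-\zeta_i(x_i)|\leq\varepsilon$ for all $i$, then the points $(x_i,y_i)$ form an oval $e$ with $\{f_e\leq0\}\subseteq[-M,M]^2$.
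\end{lemma}

\begin{proof}
For $0\leq\lambda\leq1/8$ let $F=y(y-1)+\lambda x^{2h-2}$. Over $[0,1]$ its zero set has the two branches $y=\frac12\pm(\frac14-\lambda x^{2h-2})^{1/2}$. Let $\zeta_i$ be the lower branch for $2h-1$ of the indices $i\notin I$, and the upper branch for the other $h$. For $i\in I$ let $\zeta_i=\frac12$, and note that $F(x,\frac12)\leq-\frac18$ on $[0,1]$.

Suppose first that $\lambda=\varepsilon=0$, so that the branches are $y=0$ and $y=1$. If $Uy+V$ vanishes at the points with $i\notin I$, then $V$ has $2h-1$ zeros, so $V=0$. Then $U$ has $h$ zeros, so $U=0$. Thus the system defining $f_e$ is nonsingular. By compactness, its inverse is bounded uniformly in $x_1,\dots,x_d$ for all sufficiently small $\lambda$ and $\varepsilon$.

Fix such a $\lambda>0$. The polynomial $f_e-F$ is $O(\varepsilon)$ at the points with $i\notin I$, so its coefficients are $O(\varepsilon)$. Since $|x^jy|\leq x^{2j}+y^2$, it follows that
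\[
|f_e-F|\leq O(\varepsilon)\,(1+y^2+x^{2h-2})\quad\text{on }\RR^2.
\]
Also $F\geq\frac12y^2+\lambda x^{2h-2}-\frac12$. Hence, for small $\varepsilon$, the polynomial $f_e$ is negative at the points with $i\in I$, and $f_e\geq\frac14y^2+\frac\lambda2x^{2h-2}-1$ everywhere.
\end{proof}

\section{A lower bound on the chromatic number of simplicial polytopes}\label{section_main}

In this section we reduce Theorem \ref{thm_main} to a deterministic statement about a grid. Let $n$ be a large power of $2$, and let $\Gamma=\{0,\frac1n,\dots,\frac{n-1}{n}\}^2$. For an oval $e$ with points in $\Gamma$, define its set of \textit{blockers} by
\[
B(e)=\{b\in\Gamma: f_e(b)\leq0,\text{ and }\|b-p\|>n^{-3/5}\text{ for every point $p$ of $e$}\}.
\]
Let $C_0$ be the constant, depending only on $d$, given by Lemma \ref{lemma_random_oval} below.

\begin{Def}
A nonempty set $W\subseteq\Gamma$ is \textit{rich} if there is a probability distribution on the ovals $e$ with points in $W$ and $|B(e)|\leq C_0n$ such that
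\[
\Pr[b\in B(e)]\leq\frac{1}{|W|\log^2n}\qquad\text{for every }b\in\Gamma.
\]
\end{Def}

\begin{thm}\label{thm_containers}
There is a family $\cC$ of at most $\exp(O(n^\gamma\log^4n))$ subsets of $\Gamma$, each of size at most $n^{1+\gamma}$, such that every $S\subseteq\Gamma$ with no rich subset is contained in a member of $\cC$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $X$ contain each point of $\Gamma$ independently with probability $1/n$. We claim that the following hold with probability $1-o(1)$, where $s=\lceil Cn^\gamma\log^4n\rceil$ and $C$ is a large constant.
\begin{enumerate}
\item[(a)] Every member of $\cC$ contains fewer than $s$ points of $X$.
\item[(b)] The set $X'$ of points of $X$ at distance more than $n^{-3/5}$ from all other points of $X$ has size at least $n/2$.
\item[(c)] Every rich set $W\subseteq X$ contains an oval $e$ with $B(e)\cap X=\emptyset$.
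\end{enumerate}

A given member of $\cC$ contains at least $s$ points of $X$ with probability at most $n^{\gamma s}/s!\leq2^{-s}$, so (a) follows from the union bound. The size of $X$ is concentrated around $n$, and $\EE|X\setminus X'|=O(n^{4/5})$. This gives (b).

For (c), fix a rich set $W$ of size $w$ and condition on $W\subseteq X$. We reveal $X$ in rounds, starting with $W$ as the set of known points of $X$. As long as fewer than $w\log^2n$ points of $X$ are known, richness and the union bound give an oval $e$ in $W$ such that $|B(e)|\leq C_0n$ and $B(e)$ contains no known point of $X$. Reveal the points of $B(e)$ one at a time, and end the round when a point of $X$ is found. Whatever happened earlier, with probability at least $(1-1/n)^{C_0n}\geq4^{-C_0}$ no point is found, and then $e$ is as required. Each unsuccessful round adds one known point. So (c) fails with probability at most
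\[
\sum_{w\geq1}n^{2w}\,(1-4^{-C_0})^{w(\log^2n-1)}=o(1).
\]

Fix $X$ satisfying (a)--(c). Let $Y\subseteq X'$, and let $S\subseteq Y$ have size $s$. By (a) and Theorem \ref{thm_containers}, $S$ has a rich subset. By (c), it contains an oval $e$ with $B(e)\cap X=\emptyset$. Every other point of $Y$ is at distance more than $n^{-3/5}$ from the points of $e$, so $e$ is empty in $Y$. Hence the polytope that Lemma \ref{lemma_lift} associates with $Y$ has $\alpha<s$. By (b) we can give $Y$ any size between $n/4$ and $n/2$, and so we obtain every sufficiently large number of vertices. The remaining cases are absorbed by the implied constant.
\end{proof}

\section{Containers for sets with no rich subset}\label{section_containers}

In this section we prove Theorem \ref{thm_containers}. Let $A$ be a nonempty finite set and let $\pi$ be the distribution of a random tuple $(p_1,\dots,p_d)\in A^d$. For $T\subseteq[d]$ and $E\subseteq A^d$, write $p_T=(p_i)_{i\in T}$ and
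\[
\Delta_T(E)=|A|^{|T|}\max_{a\in A^T}\pi\big(E\cap\{p_T=a\}\big).
\]
In particular, $\Delta_\emptyset(E)=\pi(E)$.

\subsection{A container lemma that preserves small probabilities}

The usual container lemma \cite{BMS,ST} says that a set either spans a hyperedge or misses a large set with a short description. We need a distribution on the spanned hyperedges under which prescribed events remain unlikely. The proof uses an exponential potential, as in the method of pessimistic estimators \cite{Raghavan}.

\begin{lemma}\label{lemma_container}
For every $K\geq1$ there are $c,C>0$, depending only on $K$ and $d$, such that the following holds. Let $\mu\geq1$, and suppose that $\Delta_T(A^d)\leq K\mu^{|T|-1}$ for all nonempty $T\subseteq[d]$. Let $\cE$ be a family of subsets of $A^d$ with $A^d\in\cE$, and put
\[
G=|\cE|(|A|+1)^d,\qquad m=\lceil\mu\log G\rceil.
\]
Then to each sequence $\mathbf v$ of fewer than $dm$ elements of $A$ one can assign a set $R(\mathbf v)\subseteq A$ with $|R(\mathbf v)|\geq c|A|$ so that every $S\subseteq A$ satisfies one of the following.
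\begin{enumerate}
\item[(i)] $S\cap R(\mathbf v)=\emptyset$ for some $\mathbf v$.
\item[(ii)] There are $W\subseteq S$ with $|W|\leq dm$ and a probability distribution $\pi'$ on $W^d\cap\operatorname{supp}\pi$ such that
\[
\pi'(E)\leq C\sum_{T\subseteq[d]}\mu^{-|T|}\Delta_T(E)\qquad\text{for every }E\in\cE.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $S$, we build distributions $\pi=\pi_0,\pi_1,\dots,\pi_d$ with decreasing supports. In each of $d$ rounds we select $m$ elements of $S$, with repetitions allowed, and under $\pi_i$ the first $i$ coordinates are selected elements. Write $\Delta^i_T$ for the quantity $\Delta_T$ computed from $\pi_i$. We maintain, for all $E\in\cE$ and $T\subseteq\{i+1,\dots,d\}$, the inequality
\begin{equation}\label{eqn_invariant}
\Delta^i_T(E)\leq K_i\sum_{T'\subseteq[i]}\mu^{-|T'|}\Delta_{T\cup T'}(E),
\end{equation}
where $K_0=1$ and $K_i$ depends only on $K$ and $i$. For $i=d$ this is (ii).

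Suppose that $\pi_i$ has been built, where $i<d$. By \eqref{eqn_invariant} and the hypothesis, $\Delta^i_{\{i+1\}}(A^d)\leq K'$ with $K'=2^iK_iK$. Let
\[
L=\{v\in A:\pi_i(p_{i+1}=v)\geq1/(2|A|)\}.
\]
Then $\pi_i(p_{i+1}\in L)\geq1/2$, so $|L|\geq|A|/(2K')$.

Consider the events $Y=E\cap\{p_T=a\}$ with $E\in\cE$, $T\subseteq\{i+2,\dots,d\}$ and $a\in A^T$. There are at most $G$ of them. On $L$, the function $v\mapsto\pi_i(Y\mid p_{i+1}=v)$ is at most $2|A|\,\pi_i(Y\cap\{p_{i+1}=v\})$. Hence it has
\begin{equation}\label{eqn_mean_max}
\text{mean at most }4K'\pi_i(Y)\quad\text{and}\quad\text{maximum at most }2|A|^{-|T|}\Delta^i_{T\cup\{i+1\}}(E).
\end{equation}
Discard the zero functions and divide each of the others by its maximum. This gives at most $G$ functions $\varphi:L\to[0,1]$. Denote their means over $L$ by $\bar\varphi$.

After $v_1,\dots,v_l$ have been selected in this round, put
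\[
w_\varphi=\exp\big(\varphi(v_1)+\dots+\varphi(v_l)-4l\bar\varphi\big),\qquad\Phi_l=\sum_\varphi w_\varphi.
\]
By Markov's inequality, at least half of the elements $v\in L$ satisfy
\[
\sum_\varphi w_\varphi\exp(-4\bar\varphi)\,\varphi(v)\leq2\sum_\varphi w_\varphi\exp(-4\bar\varphi)\,\bar\varphi.
\]
The set of these elements depends only on the sequence $\mathbf v$ of all selections so far, including those of earlier rounds, and we take it as $R(\mathbf v)$. (For sequences that never arise, put $R(\mathbf v)=A$.) If $S$ misses this set, then (i) holds and we stop. Otherwise we select $v_{l+1}\in S\cap R(\mathbf v)$. Since $\exp(t)\leq1+2t$ on $[0,1]$,
\[
\Phi_{l+1}\leq\sum_\varphi w_\varphi\exp(-4\bar\varphi)(1+4\bar\varphi)\leq\Phi_l.
\]
After $m$ selections we have $\Phi_m\leq\Phi_0\leq G$, and so $\frac1m\sum_l\varphi(v_l)\leq4\bar\varphi+\mu^{-1}$ for every $\varphi$. Define $\pi_{i+1}=\frac1m\sum_l\pi_i(\,\cdot\mid p_{i+1}=v_l)$. By \eqref{eqn_mean_max},
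\[
\Delta^{i+1}_T(E)\leq16K'\Delta^i_T(E)+2\mu^{-1}\Delta^i_{T\cup\{i+1\}}(E),
\]
which gives \eqref{eqn_invariant} for $i+1$.
\end{proof}

\subsection{Random ovals in a well-distributed set}

A \textit{dyadic square} is a set $[ir,(i+1)r)\times[jr,(j+1)r)\subseteq[0,1)^2$, where $i,j$ are integers and the side $r\geq1/n$ is a power of $1/2$. We now find many ovals in any set that is not too concentrated in small squares. The second moment estimate below follows Kaufman's proof \cite{Kaufman} of Marstrand's projection theorem.

\begin{lemma}\label{lemma_random_oval}
There is a constant $C_0$ such that the following holds for large $n$. Let $Q$ be a dyadic square of side $r\geq n^{-1/3}$ and put $N=nr^2$. Let $A\subseteq\Gamma\cap Q$ be nonempty, with $|A\cap Q'|\leq(r'/r)^\beta|A|$ for every dyadic square $Q'\subseteq Q$ of side $r'$. Then there is a distribution $\pi$ on the ovals $e\in A^d$ with $|B(e)|\leq C_0n$ such that
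\begin{align}
\Delta_T(A^d)&=O\big(N^{\max(|T|-h,\,0)}\big)&&\text{for }T\subseteq[d],\label{eqn_degree}\\
\Delta_\emptyset(E_b)=O(N^{-1}),\quad\Delta_{\{i\}}(E_b)&=O(n^{-1/15})&&\text{for }b\in\Gamma,\ i\in[d],\label{eqn_blocker}
\end{align}
where $E_b$ is the set of ovals $e\in A^d$ with $b\in B(e)$. All constants depend only on $d$.
\end{lemma}

\begin{proof}
Translate and scale the plane so that $Q=[0,1)^2$. The grid now has spacing $1/(nr)\leq1/N$. Let $\nu$ be the uniform probability measure on $A$. By hypothesis,
\begin{equation}\label{eqn_discs}
\text{every disc of radius $t\geq1/N$ has $\nu$-measure $O(t^\beta)$.}
\end{equation}
Note that $N\geq n^{1/3}\to\infty$. Let $\sigma$ be the reciprocal of a large integer, to be chosen in Step 2, and take $\varepsilon$, $M$ and $\zeta_1,\dots,\zeta_d$ from Lemma \ref{lemma_pattern}.

Put $H=h+1$. Let $g(x)=g_0+g_1x+\dots+g_{h-1}x^{h-1}$ have independent random coefficients, where $g_0$ is uniform on $[-H,H]$ and the others have density $1-|t|$ on $[-1,1]$. On $[0,1]$ we have $|g-g_0|\leq h-1$ and $|g'|\leq h^2$. For $a=(x,y)\in A$ and $i\in[d]$, define
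\[
\xi_i(a)=\begin{cases}N/(2\varepsilon)&\text{if }|N(y-g(x))-\zeta_i(x)|\leq\varepsilon,\\0&\text{otherwise.}\end{cases}
\]
If $\xi_i(a)\neq0$, then $|y-g(x)|\leq2/N$. Given $g_1,\dots,g_{h-1}$, the value $g(x)$ has constant density $1/(2H)$ on $[-1,2]$. Hence $\EE\,\xi_i(a)=1/(2H)$.

\medskip\noindent\textit{Step 1: correlations.}
Let $a=(x,y)$ and $a'=(x',y')$ be points of $A$ with $\delta=|x-x'|>0$, and let $\psi$ be the density of $g(x)-g(x')$. Conditioning on all coefficients except $g_1$ shows that $\psi\leq\delta^{-1}$ and that $\psi$ is $\delta^{-2}$-Lipschitz. For $i,j\in[d]$,
\begin{equation}\label{eqn_correlation}
\EE[\xi_i(a)\xi_j(a')]=\frac1{2H}\cdot\frac{1}{(2\varepsilon)^2}\int_{\zeta_i(x)-\varepsilon}^{\zeta_i(x)+\varepsilon}\int_{\zeta_j(x')-\varepsilon}^{\zeta_j(x')+\varepsilon}\psi\Big(y-y'-\frac{z-z'}{N}\Big)\,dz'\,dz.
\end{equation}
So this expectation is at most $\delta^{-1}$. For all $\delta\geq0$ it is also at most $N/\varepsilon$, and it vanishes unless $|y-y'|\leq h^2\delta+4/N$.

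Integrate it with respect to $\nu\times\nu$. By \eqref{eqn_discs}, for $t\geq1/N$ the pairs with $t/2<\delta\leq t$ contribute $O(t^{\beta-1})$, and the pairs with $\delta\leq1/N$ contribute $O(N^{1-\beta}/\varepsilon)$. Since $\beta>1$, summing a geometric series gives
\begin{equation}\label{eqn_energy}
\iint_{\delta\leq t}\EE[\xi_i(a)\xi_j(a')]\,d\nu(a)\,d\nu(a')\leq C_1t^{\beta-1}+o(1)\qquad(0<t\leq1).
\end{equation}
Here $C_1$ does not depend on $\sigma$ or $\varepsilon$, and the term $o(1)$ is uniform in $t$ and $A$.

\medskip\noindent\textit{Step 2: many polynomials are good.}
Divide $[0,1)$ into half-open intervals $J$ of length $\sigma$, and let
\[
Z_{J,i}=\int_{x\in J}\xi_i(a)\,d\nu(a),\qquad Z=\sum_JZ_{J,1}.
\]
Then $\EE Z=1/(2H)$. Taking $t=1$ and $t=\sigma$ in \eqref{eqn_energy} gives
\[
\EE Z^2\leq C_1+o(1),\qquad\sum_J\EE Z_{J,1}^2\leq C_1\sigma^{\beta-1}+o(1).
\]
Moreover $\EE(Z_{J,i}-Z_{J,1})^2=o(1)$. To see this, expand the square into four double integrals. The pairs with $\delta\leq N^{-1/4}$ contribute $o(1)$ by \eqref{eqn_energy}. For the other pairs, \eqref{eqn_correlation} and the Lipschitz bound show that each of the four integrands equals $\psi(y-y')/(2H)+O(N^{-1/2})$, and the main terms cancel.

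Call $g$ \textit{good} if, for all $J$ and $i$,
\[
Z\geq\frac1{4H},\qquad Z_{J,1}\leq\frac1{16dH},\qquad|Z_{J,i}-Z_{J,1}|\leq\frac{\sigma}{16H}.
\]
By the Paley--Zygmund inequality, for large $n$ the first condition holds with probability at least some $c_1>0$ that does not depend on $\sigma$. By Markov's inequality, the second fails with probability at most $(16dH)^2C_1\sigma^{\beta-1}+o(1)$, and the third with probability $o(1)$. We now fix $\sigma$, depending only on $d$, so that $g$ is good with probability at least $c_1/2$ for large $n$.

Let $g$ be good. The intervals with $Z_{J,1}<\sigma/(8H)$ contribute at most $1/(8H)$ to $Z$, so there are at least $2d$ other intervals. Among these choose, by a fixed rule, pairwise nonadjacent intervals $J_1,\dots,J_d$ from left to right. Then $Z_{J_i,i}\geq\sigma/(16H)$ for every $i$.

\medskip\noindent\textit{Step 3: the distribution $\pi$.}
Draw $g$ conditioned on being good. Then choose $p_1,\dots,p_d$ independently, where $p_i$ is uniform among the points $a=(x,y)\in A$ with $x\in J_i$ and $\xi_i(a)\neq0$. There are $2\varepsilon|A|Z_{J_i,i}/N=\Omega(|A|/N)$ such points. Apply Lemma \ref{lemma_pattern} in the coordinates $(x,N(y-g(x)))$. It shows that $e=(p_1,\dots,p_d)$ is an oval and that
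\begin{equation}\label{eqn_region}
\{f_e\leq0\}\subseteq\{(x,y):|x|\leq M,\ |y-g(x)|\leq M/N\}.
\end{equation}
This region meets $O(nr)$ columns of the grid, each in $O(nr/N)=O(1/r)$ points. So $|B(e)|\leq C_0n$ for a constant $C_0$.

Conditioning on $g$ being good increases probabilities by at most the factor $2/c_1$. For the unconditioned $g$ we use the following estimate. If $k\leq h$ points $(x_i,y_i)$ with distinct $x_i$ are given, then
\begin{equation}\label{eqn_vandermonde}
\Pr\big[\,|y_i-g(x_i)|\leq M/N\text{ for all }i\,\big]=O\Big(N^{-k}\prod_{i<j}|x_i-x_j|^{-1}\Big).
\end{equation}
Indeed, fix the coefficients $g_j$ with $j\geq k$. The remaining coefficients have joint density at most $1$, and they are mapped to the values $g(x_i)$ by an affine map with a Vandermonde matrix.

The event $p_T=a$ can occur only if the $x$-coordinates of the points of $a$ are at least $\sigma$ apart and each of these points satisfies $|y-g(x)|\leq M/N$. Given $g$, it has probability $O((N/|A|)^{|T|})$. So \eqref{eqn_vandermonde} with $k=\min(|T|,h)$ gives \eqref{eqn_degree}. The first bound in \eqref{eqn_blocker} follows from \eqref{eqn_region} and \eqref{eqn_vandermonde} with $k=1$.

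Finally, suppose that $p_i=a$ and $b\in B(e)$. In the rescaled plane, $\|a-b\|>\rho$, where $\rho=n^{-3/5}/r$ and $N\rho=n^{2/5}r\geq n^{1/15}$. Both points lie in the right-hand side of \eqref{eqn_region}, and $g$ is $O(1)$-Lipschitz on $[-M,M]$. So their $x$-coordinates differ by $\Omega(\rho)$. By \eqref{eqn_vandermonde} with $k=2$,
\[
\Delta_{\{i\}}(E_b)=O(N\cdot N^{-2}\rho^{-1})=O(n^{-1/15}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_containers}}

Let $S\subseteq\Gamma$ have no rich subset. Starting from $D=\Gamma$, we shrink a set $D\supseteq S$ in steps until $|D|\leq n^{1+\gamma}=n^{2-\theta}$.

Suppose that $|D|>n^{2-\theta}$. Choose a dyadic square $Q$, of side $r$, that maximizes $|D\cap Q|/r^\beta$, and let $A=D\cap Q$. Comparison with the unit square gives
\[
r^\beta n^{2-\theta}<r^\beta|D|\leq|A|\leq r^2n^2.
\]
Since $2-\beta=3\theta$, this implies $r\geq n^{-1/3}$. Comparison with the squares inside $Q$ shows that $A$ satisfies the hypothesis of Lemma \ref{lemma_random_oval}. Let $\pi$ be the distribution from that lemma. We choose $Q$ and $\pi$ by a fixed rule that depends only on $D$.

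Put $N=nr^2$ and $\mu=N^\gamma\log n$. As $N\geq n^{1/3}$, we have $\mu\leq N$ for large $n$. For $1\leq t\leq d$ we have $t-h\leq\gamma(t-1)$, so \eqref{eqn_degree} gives $\Delta_T(A^d)=O(\mu^{|T|-1})$ for nonempty $T$. We may therefore apply Lemma \ref{lemma_container} to $S\cap Q$, with $\cE=\{A^d\}\cup\{E_b:b\in\Gamma\}$ and $m=O(\mu\log n)$.

Suppose that alternative (ii) holds. We use \eqref{eqn_blocker} for $|T|\leq1$, and $\Delta_T(E_b)\leq\Delta_T(A^d)$ with \eqref{eqn_degree} for $|T|\geq2$. Since $\mu^{-t}N^{t-h}$ increases with $t$, we get
\[
\pi'(E_b)=O\big(N^{-1}+\mu^{-1}n^{-1/15}+\mu^{-2}+\mu^{-d}N^{d-h}\big)=O\Big(\frac1{\mu\log^{d-1}n}\Big)
\]
for every $b\in\Gamma$. But $|W|\log^2n=O(\mu\log^3n)$ and $d\geq5$. So $W$ is a rich subset of $S$, a contradiction.

Hence (i) holds for some sequence $\mathbf v$. We record $\mathbf v$, followed by a separating symbol, and replace $D$ by $D\setminus R(\mathbf v)$. As $2\gamma>\beta$, this step records at most
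\[
dm=O(n^\gamma r^{2\gamma}\log^2n)=O(n^\gamma r^\beta\log^2n)
\]
symbols. It multiplies $|D|$ by at most $1-cr^\beta$, so the sum of $r^\beta$ over all steps is $O(\log n)$. The whole record is thus a word of length $O(n^\gamma\log^3n)$ in an alphabet of size $n^2+1$, and it determines the final set $D$. The family of all final sets has the required properties. This proves Theorem \ref{thm_containers}, and with it Theorem \ref{thm_main}. \qed

\section{Constructions of polytopes whose dimension may grow}\label{section_uniform}

In this section we prove Theorem \ref{thm_uniform}. The bound is trivial for $n\leq81d$, so assume $n>81d$. Let $j=\lceil d/3\rceil$. Since $d\geq17$, we have $2j+5\leq d\leq3j$. Put
\[
K=\lceil(n/d)^{1/4}\rceil,\qquad L=\lceil n/K\rceil,
\]
and let $X$ be any set of $n$ points of $[L]\times[K]$. A \textit{rectangle} is a subset $A\times B\subseteq X$ with $|A|=j$ and $|B|=3$. Theorem \ref{thm_uniform} follows from the next two lemmas. The first is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

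\begin{lemma}\label{lemma_count}
If $S\subseteq X$ contains no rectangle, then $|S|\leq3d^{1/4}n^{3/4}$.
\end{lemma}

\begin{proof}
Let $s_x$ be the number of points of $S$ with first coordinate $x$. For each triple $B\subseteq[K]$, at most $j-1$ values of $x$ satisfy $\{x\}\times B\subseteq S$. Using $s_x\leq2+\binom{s_x}3$, $j-1\leq d/3$ and $K\leq2(n/d)^{1/4}$, we get
\[
|S|\leq2L+(j-1)\binom K3\leq2+\Big(2+\frac49\Big)d^{1/4}n^{3/4}\leq3d^{1/4}n^{3/4}.\qedhere
\]
\end{proof}

\begin{lemma}
There is a simplicial $d$-polytope with vertices labeled by $X$ in which every rectangle contains the vertex set of a facet.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the vector space spanned by $1$ and the $2j+5$ polynomials
\[
x,\dots,x^{2j-1},\qquad y,\dots,y^5,\qquad x^{2j}+y^6.
\]
For each $p\in X$ choose vectors $w_p\in\RR^2$ and $c_p\in\RR^{d-2j-5}$, and write $g[p]=g(p)+w_p\cdot\nabla g(p)$. Let $\phi(p)\in\RR^d$ consist of the numbers $g[p]$ for the $2j+5$ listed polynomials $g$, followed by $c_p$. For every $g\in\mathcal V$, the value $g[p]$ is an affine function of $\phi(p)$.

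For a rectangle $A\times B$, the polynomial
\[
f=\prod_{a\in A}(x-a)^2+\prod_{b\in B}(y-b)^2
\]
belongs to $\mathcal V$. It vanishes together with its gradient on $A\times B$, and it is positive elsewhere. So if all $w_p$ are small, then $f[p]=0$ on $A\times B$ and $f[p]>0$ on the rest of $X$. In the same way, the polynomials $(x-a)^2+(y-b)^2$ show that every $\phi(p)$ is a vertex of the convex hull of $\phi(X)$.

We claim that the vectors $(1,\phi(p))$ with $p\in A\times B$ have rank $d$ for generic $w_p$ and $c_p$. The relation given by $f$ bounds the rank by $d$, so it suffices to find one choice of parameters that attains $d$. Let $u=(1,0)$ and $v=(0,1)$. Take $w_p$ from the following array, whose rows correspond to $B$ and whose columns correspond to $A$:
\[
\begin{matrix}
0&u&v&0&0&\cdots&0\\
0&0&0&v&u&\cdots&u\\
u&0&u&u&v&\cdots&v
\end{matrix}
\]
Suppose that $g\in\mathcal V$ satisfies $g[p]=0$ on $A\times B$. After subtracting a multiple of $f$, we have $g=g_1(x)+g_2(y)$ with $\deg g_1<2j$ and $\deg g_2<6$. The zero entries of the array form a connected spanning subgraph of the complete bipartite graph on $A$ and $B$. So, after moving a constant between $g_1$ and $g_2$, we have $g_1=0$ on $A$ and $g_2=0$ on $B$. Every column contains $u$ and every row contains $v$, so also $g_1'=0$ on $A$ and $g_2'=0$ on $B$. Hence $g_1=g_2=0$.

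The first $2j+6$ coordinates of our vectors therefore have rank $2j+5$. Choose $2j+5$ points attaining this rank and give them $c_p=0$. Since $3j\geq d$, we can assign the standard basis vectors to $d-2j-5$ further points of the rectangle. This gives rank $d$ and proves the claim.

Now choose all parameters small and generic. By Lemma \ref{lemma_count} there is at least one rectangle, and it is not all of $X$. So the convex hull of $\phi(X)$ is a $d$-polytope with $n$ vertices, and every rectangle is the vertex set of a facet. Pulling the vertices one after another \cite[Section 5.2]{Grunbaum} gives a simplicial polytope whose boundary complex triangulates each of the original facets without new vertices. This is the required polytope.
\end{proof}

\section{Final remarks}\label{section_final}

We end with two problems that our methods leave open.

\medskip

In Theorem \ref{thm_main}, a family of about $n^h$ ovals costs $3h-1$ dimensions. Of these, $h$ come from the coefficients of $g$ and $2h-1$ from those of $g^2$. The products of the elements of any $h$-dimensional space of polynomials span at least $2h-1$ dimensions, so another choice of polynomials would not lower this cost. This is only a limitation of the method, and we have no upper bound better than \eqref{eqn_upper}.

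\begin{Q}
Is $\chi(\PP)\leq n^{1/3+o(1)}$ for all simplicial polytopes $\PP$ of a fixed dimension on $n$ vertices?
\end{Q}

Our ovals need $h\geq2$, so the construction says nothing in dimension $4$.

\begin{Q}
Is there a constant $c>0$ such that arbitrarily large simplicial $4$-polytopes on $n$ vertices have chromatic number at least $n^c$?
\end{Q}

\end{document}
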